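\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{ques}{Question}

\begin{document}

\title[Two conics and the Ricci flow]
{Two conics and the Ricci flow on generalized Wallach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normalized Ricci flow on a generalized Wallach space is a planar system depending on three parameters. Abiev, Arvanitoyeorgos, Nikonorov and Siasos found the number and the types of its singular points for all parameters in $(0,1/2)^3$ outside a degeneration set $\Omega$. We give a short self-contained proof of their theorem, including the stability of the nodes. The system is a gradient system, it has at most four singular points, and a degree argument shows that there are two more saddles than nodes. We also prove, without computer algebra, that $(0,1/2)^3\setminus\Omega$ has exactly three components.

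\vspace{2mm}\noindent Key words and phrases: generalized Wallach space, Ricci flow, Einstein metric, singular point, pencil of conics, degree of a map.
\end{abstract}

\maketitle

\section*{Introduction}

On a compact homogeneous space $G/H$ of dimension $n$, the normalized Ricci flow
$$
\frac{\partial\mathbf g}{\partial t}=-2\operatorname{Ric}_{\mathbf g}+\frac{2S_{\mathbf g}}{n}\,\mathbf g
$$
is an ordinary differential equation for invariant metrics. One calls $G/H$ a generalized Wallach space if its isotropy module is an orthogonal sum of three irreducible modules $\mathfrak p_i$ with $[\mathfrak p_i,\mathfrak p_i]\subset\mathfrak h$. Unless it is locally a product of symmetric spaces, its structure constants give three numbers $a_i\in(0,1/2]$. Consider the metrics obtained by multiplying the Killing metric on $\mathfrak p_i$ by $x_i>0$. For these metrics the flow is the system (see \cite{AANS,Nik})
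\begin{equation}\label{flow}
\frac{dx_i}{dt}=x_i\Bigl(B-\frac{q_i}{P}\Bigr),\qquad i=1,2,3,
\end{equation}
where
$$
q_i=x_jx_k+a_i(x_i^2-x_j^2-x_k^2),\qquad P=x_1x_2x_3,\qquad
B=\frac1P\cdot\frac{\sum q_i/a_i}{\sum 1/a_i}.
$$
Here and below $\{i,j,k\}=\{1,2,3\}$. We allow $a=(a_1,a_2,a_3)$ to be any point of the cube $K=(0,1/2)^3$, whether or not it comes from a homogeneous space.

The volume $V=x_1^{1/a_1}x_2^{1/a_2}x_3^{1/a_3}$ is preserved by \eqref{flow}, and \emph{we always restrict the system to the surface $V=1$}. A singular point of this planar system is degenerate if the determinant $\delta$ of its linear part vanishes. Following \cite{AANS}, let $\Omega$ be the set of parameters for which a degenerate singular point exists, and let $O_1$, $O_2$, $O_3$ be the components of $K\setminus\Omega$ that contain, respectively,
\begin{equation}\label{points}
(1/6,1/6,1/6),\qquad (7/15,7/15,7/15),\qquad (1/6,1/4,1/3).
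\end{equation}
The main theorem of Abiev, Arvanitoyeorgos, Nikonorov and Siasos \cite[Theorem 6]{AANS} says that the singular points are one node and three saddles for $a\in O_1\cup O_2$, and two saddles for $a\in O_3$. In its later form (see \cite{CN}) it adds that the node is unstable on $O_1$ and stable on $O_2$. Our aim is to give a simpler proof of this result, which is Theorem~\ref{main} below.

The proof in \cite{AANS} expands the trace and the determinant of the linear part for arbitrary $a$ and $x$, and excludes foci by an inequality between them. It then solves the Einstein equations at the points \eqref{points}, in part numerically, and evaluates $\delta$ at every solution. To cover all of $K\setminus\Omega$ one also needs to know that there are no other components. This was established with computer algebra by Abiev \cite{Ab} and by Batkhin and Bruno \cite{BB}. Lauret and Will \cite{LW} obtained the types in another way for most of the actual homogeneous spaces, by computing the spectrum of the Lichnerowicz Laplacian at each Einstein metric.

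Our proof occupies Sections \ref{sec:sing}--\ref{sec:main}. It needs no general formula for the linear part, no equation of $\Omega$ and no knowledge of the number of components. Singular points are written down only for $a_1=a_2=a_3$, where the equations factor. Section~\ref{sec:comp} is not used in this proof; there we recover the number of components by hand.

We keep from \cite{AANS} the idea of continuation from a test point, and from \cite{Ab} the idea of following rays from the origin of the parameter space. The gradient property of the flow is well known (cf.~\cite{LW}). The bound of four Einstein metrics and their list for $a_1=a_2=a_3$ are due to Lomshakov, Nikonorov and Firsov \cite{LNF}; see also \cite{BF}. The mapping degree has been applied to homogeneous Einstein equations before, e.g.\ in \cite{CS}. Intersecting two conics by means of the singular members of their pencil is a classical device. It underlies Finsterwalder's solution of the three-point problem of photogrammetry (see \cite{HLON}), whose equations are very similar to ours. No result of these papers is assumed below.

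\section{General properties of the singular points}\label{sec:sing}

Since $B$ is a weighted mean of the three numbers $q_i/P$, the singular points are given by $q_1=q_2=q_3$. In other words, they are the zeros on the surface $V=1$ of the homogeneous quadratic map
$$
F_a=(q_1-q_3,\;q_2-q_3):\mathbb R^3\to\mathbb R^2 .
$$

\begin{lem}\label{grad}
The linear part of the system at a singular point has real eigenvalues. Hence this point is a node if $\delta>0$ and a saddle if $\delta<0$.
\end{lem}

\begin{proof}
In the coordinates $w_i=\ln x_i$ the surface $V=1$ is the plane $\sum w_i/a_i=0$. Its normal vector for the Euclidean metric $\sum dw_i^2/a_i$ is $(1,1,1)$. The function
$$
S=\sum_i\Bigl(\frac1{a_ix_i}-\frac{x_i}{x_jx_k}\Bigr)
$$
satisfies $a_i\,\partial S/\partial w_i=-q_i/P$, so \eqref{flow} reads $\dot w=\operatorname{grad}S+B\cdot(1,1,1)$. This field is tangent to the plane, and is therefore the gradient of the restriction of $S$. Its linear part at a singular point is a Hessian, which is self-adjoint.
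\end{proof}

\begin{lem}\label{boundary}
If $a\in K$, $x\in\mathbb R^3\setminus\{0\}$ and $F_a(x)=0$, then $x_1x_2x_3\ne0$.
\end{lem}

\begin{proof}
Suppose, for instance, that $x_3=0$. Then $q_1-q_2=(a_1+a_2)(x_1^2-x_2^2)$, so $x_2=\pm x_1\neq0$. But then $q_1=0$, whereas $q_3=(\pm1-2a_3)x_1^2\ne0$.
\end{proof}

\begin{lem}\label{degree}
The set $K\setminus\Omega$ is open. The numbers of stable nodes, unstable nodes and saddles are finite and constant on each of its components. The number of nodes minus the number of saddles is constant on the whole of $K\setminus\Omega$.
\end{lem}

\begin{proof}
Let $T$ be the closed triangle $x_i\ge0$, $x_1+x_2+x_3=1$. Projection from the origin identifies its interior with the surface $V=1$, and $\xi=\bigl(\ln(x_1/x_3),\ln(x_2/x_3)\bigr)$ is a coordinate system on both. By \eqref{flow} and the homogeneity of $F_a$,
$$
\dot\xi=-\psi\cdot F_a|_T ,
$$
where $\psi$ is a positive smooth function of $\xi$ and $a$. Thus at a singular point $\delta$ has the sign of the Jacobian of $F_a|_T$. By Lemma~\ref{boundary}, $F_a$ has no zeros on $\partial T$ for any $a\in K$.

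For $a\in K\setminus\Omega$ the zeros in $T$ are nondegenerate, hence finite in number. By the implicit function theorem they persist, with the same signs of the eigenvalues, under a small change of $a$. No new zeros appear, because $T$ is compact. This gives the first two assertions.

The number of nodes minus the number of saddles is the sum of the signs of the Jacobian over the zeros, that is, the winding number of $F_a|_{\partial T}$ about $0$. This integer is defined and continuous on the entire connected cube $K$, so it is constant.
\end{proof}

\section{A pencil of conics}\label{sec:pencil}

Consider the quadratic forms $q_e=\sum e_iq_i$, where $e\in\mathbb R^3$ and $e_1+e_2+e_3=0$. Put
$$
s=a_1+a_2+a_3,\qquad b_i=a_j+a_k,\qquad m_i=b_ke_j+b_je_k .
$$
Then $q_e=\sum_i(e_ix_jx_k-m_ix_i^2)$. These forms make up a two-dimensional space, spanned by the components of $F_a$. The symmetric matrix $M_e$ of $2q_e$ has diagonal entries $-2m_i$ and has $e_i$ in position $(j,k)$. Since
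$$
\sum_i m_ie_i^2=\sum_k b_ke_ie_j(e_i+e_j)=-2s\,e_1e_2e_3,
$$
we get $\det M_e=-8m_1m_2m_3+2e_1e_2e_3+2\sum m_ie_i^2=-2D(e)$, where
\begin{equation}\label{cubic}
D(e)=4m_1m_2m_3+(2s-1)\,e_1e_2e_3 .
\end{equation}
We regard $D$ as a binary cubic form, whose roots are points of the projective line $e_1+e_2+e_3=0$. (If $D\equiv0$, every point counts as a multiple root.)

\begin{lem}\label{pencil}
Let $a\in K$.

{\rm 1)} If $a\in\Omega$, then $D$ has a multiple real root.

{\rm 2)} There are at most four singular points. If there are four, then $D$ has three distinct real roots.
\end{lem}

\begin{proof}
1) At a degenerate zero $x\in T$ the differential of $F_a$ annihilates a nonzero vector tangent to $T$. By homogeneity it also annihilates $x$, so its rank is at most one. Hence $M_ex=0$ for some real $e\ne0$. Complete $e$ to a basis $e,e'$ of the plane $\sum e_i=0$, and recall that $q_{e'}(x)=0$. In a basis of $\mathbb R^3$ beginning with $x$, the matrix of $q_{e+te'}$ has zero in the upper left corner, and its first row and first column are divisible by $t$. Therefore $t^2$ divides $D(e+te')$.

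2) Take four singular points and view them in $\mathbb{RP}^2$. If three of them were on a line, $F_a$ would vanish on this line, in particular at a point with $x_3=0$, contrary to Lemma~\ref{boundary}. So the four points are in general position. The quadratic forms vanishing at them then make up a two-dimensional space, which must be $\{q_e\}$. It contains the three pairs of opposite sides of the complete quadrangle, and these give three real roots of $D$. Two such pairs of lines meet only at the four given points, so there is no fifth singular point.
\end{proof}

\section{The case of equal parameters}\label{sec:equal}

\begin{lem}\label{equal}
Let $a=(c,c,c)\in K$ with $c\ne1/4$. Then $a\notin\Omega$, and the singular points are one node and three saddles. The node is unstable for $c<1/4$ and stable for $c>1/4$.
\end{lem}

\begin{proof}
In this case
\begin{equation}\label{factor}
\frac{d}{dt}\ln\frac{x_i}{x_j}=\frac{q_j-q_i}{P}
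=\frac{(x_i-x_j)\bigl(x_k-2c(x_i+x_j)\bigr)}{P}.
\end{equation}
Thus $(1,1,1)$ and the three permutations of $(2c,2c,1-2c)$, rescaled to $V=1$, are four distinct singular points. By Lemma~\ref{pencil} there are no others. At $(1,1,1)$ the linear part of \eqref{factor} is $(1-4c)$ times the identity, which gives the node.

At the point proportional to $(2c,2c,1-2c)$ use the coordinates $\eta=\ln(x_1/x_2)$ and $\zeta=\ln(x_3/x_1)$. The line $\eta=0$ is invariant, so the linear part is triangular. By \eqref{factor}, the eigenvalue $\partial\dot\eta/\partial\eta$ has the sign of $1-2c-8c^2=(1+2c)(1-4c)$. On the line $\eta=0$,
$$
\dot\zeta=\frac{x_1^2}{P}\,(z-1)(1-2c-2cz),\qquad z=\frac{x_3}{x_1}.
$$
Hence the eigenvalue $\partial\dot\zeta/\partial\zeta$, taken at $z=(1-2c)/(2c)$, has the sign of $1-z=(4c-1)/(2c)$. The two signs are opposite, so this point is a saddle. By symmetry, so are the remaining two.
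\end{proof}

\section{Singular points for parameters outside $\Omega$}\label{sec:main}

\begin{theorem}\label{main}
For every $a\in K\setminus\Omega$ the singular points of the system \eqref{flow} on the surface $V=1$ are either one node {\rm(}$\delta>0${\rm)} and three saddles {\rm(}$\delta<0${\rm)}, or two saddles. The points \eqref{points} are not in $\Omega$, and

{\rm 1)} for $a\in O_1$ there are one unstable node and three saddles;

{\rm 2)} for $a\in O_2$ there are one stable node and three saddles;

{\rm 3)} for $a\in O_3$ there are two saddles and no other singular points.
\end{theorem}

\begin{proof}
By Lemmas \ref{grad}, \ref{degree} and \ref{equal}, for every $a\in K\setminus\Omega$ the singular points are $N$ nodes and $N+2$ saddles, for some $N\ge0$. Lemma~\ref{pencil} gives $2N+2\le4$, which proves the first assertion. Statements 1) and 2) follow from Lemmas \ref{degree} and \ref{equal}, since $1/6<1/4<7/15$.

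For $a=(1/6,1/4,1/3)$ we have $12(b_1,b_2,b_3)=(7,6,5)$ and $s=3/4$, so
\begin{align*}
432\,D(t,1,-1-t)&=(6t+1)(2t+7)(6t+7)-216\,t(t+1)\\
&=72t^3+132t^2+134t+49 .
\end{align*}
The derivative $216t^2+264t+134$ is positive, because $132^2<216\cdot134$. Thus $D$ has just one real root, and this root is simple. By Lemma~\ref{pencil}, $a\notin\Omega$ and there are fewer than four singular points. So $N=0$ at this point, and hence on all of $O_3$ by Lemma~\ref{degree}.
\end{proof}

\begin{remark}
The theorem covers almost all $a\in K$. Indeed, the discriminant of $D$ is a polynomial in $a$ which vanishes on $K\cap\Omega$ but not at $(1/6,1/4,1/3)$.
\end{remark}

\section{The components of the set $(0,1/2)^3\setminus\Omega$}\label{sec:comp}

By Theorem~\ref{main}, the components $O_1$, $O_2$, $O_3$ are distinct. We now use the cubic \eqref{cubic} to show that there are no others. Since $\Omega$ is invariant under permutations of the $a_i$, we work in the chamber
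$$
C=\{a\in K: a_1<a_2<a_3\},
$$
where $1>b_1>b_2>b_3$ and $b_1<b_2+b_3$. Put
$$
\kappa(a)=\frac{2s-1}{4b_1b_2b_3},\qquad
R(u,v)=\Bigl(\frac1u+\frac1v\Bigr)(1-u)(1-v),
$$
$$
I_i=\{(u,v): u,v>0,\ b_ju+b_kv=b_i\}\quad(j<k),\qquad \mu(a)=\sup_{I_1}R .
$$

\begin{lem}\label{threshold}
Let $a\in C$. Then $0<\mu(a)<1$, and the supremum is attained at a point with $u,v<1$. If $\kappa(a)\ne\mu(a)$, then $a\notin\Omega$.
\end{lem}

\begin{proof}
If $e\neq0$ and $e_i=0$, then $D(e)=4b_i^2(b_j-b_k)e_j^3\ne0$. Every other real point of the projective line $\sum e_i=0$ has a unique representative $(e_i,e_j,e_k)=(-b_i,b_ju,b_kv)$ with $(u,v)\in I_i$, and there
$$
D(e)=4(b_1b_2b_3)^2\,uv\,\bigl(R(u,v)-\kappa\bigr).
$$
So the real roots of $D$, with their multiplicities, are the solutions of $R=\kappa$ on the three segments $I_i$. As $b_i<b_j+b_k$, each $I_i$ contains points with $u,v<1$ and none with $u,v\ge1$. Therefore $R>0$ on $I_i$ exactly where $u,v<1$. We shall use the identities
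\begin{equation}\label{R}
R=\frac{1-v}{u}\Bigl(1+\frac{u(1-u-v)}{v}\Bigr)=\frac{1-v}{u}+\frac{1-u}{v}+u+v-2 .
\end{equation}

\emph{The segment $I_1$.} Here $R\to-\infty$ at both ends, so $\mu$ is a positive maximum. Since $u+v>1$ on $I_1$, both factors of the product in \eqref{R} lie in $(0,1)$ when $u,v<1$. Hence $\mu<1$.

\emph{The segment $I_2$.} Here $R\to-\infty$ at one end and $R\to+\infty$ at the other. By the last expression in \eqref{R}, the derivative of $R$ along $I_2$, in the direction $(b_3,-b_1)$, equals
$$
\frac{b_2-b_3}{u^2}+\frac{b_1-b_2}{v^2}-(b_1-b_3).
$$
It is positive wherever $R>0$.

\emph{The segment $I_3$.} Here $u+v<1$ and $b_3(1-v)>b_3-b_2v=b_1u$, so $R>b_1/b_3$ by \eqref{R}. On the other hand $\kappa<b_1/b_3$, because
$$
2s-1<b_1+2b_2-1\le4b_1^2b_2 .
$$
Indeed, the last inequality is affine in $b_2\in[0,b_1]$. It holds for $b_2=0$, and for $b_2=b_1$ it reads $(b_1+1)(2b_1-1)^2\ge0$. Thus there are no roots on $I_3$.

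If $\kappa<\mu$, we find two distinct roots on $I_1$ and one on $I_2$, so all roots of the cubic are simple. If $\kappa>\mu$, every real root lies on $I_2$, and it is simple since $\kappa>0$. In both cases $a\notin\Omega$ by Lemma~\ref{pencil}.
\end{proof}

\begin{theorem}\label{components}
We have $K\setminus\Omega=O_1\cup O_2\cup O_3$. A point $a\in C$ belongs to $O_1$ if $\kappa<\mu$ and $s\le3/4$, to $O_2$ if $\kappa<\mu$ and $s>3/4$, to $O_3$ if $\kappa>\mu$, and to $\Omega$ if $\kappa=\mu$.
\end{theorem}

\begin{proof}
On a ray from the origin, $\mu$ is constant and $\kappa$ is a positive multiple of $(2s-1)/s^3$. So $\kappa$ strictly increases for $s\le3/4$ and strictly decreases for $s\ge3/4$.

At the vertices $(0,0,0)$ and $(1/2,1/2,1/2)$ of $K$ the cubic $D$ equals $-e_1e_2e_3$ and $-2e_1e_2e_3$, and has simple roots. By Lemma~\ref{pencil}, small balls about these vertices meet $K$ in convex sets disjoint from $\Omega$. By Lemma~\ref{equal}, these sets are joined along the diagonal to the first two points \eqref{points}. So they lie in $O_1$ and $O_2$ respectively.

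\emph{The case $\kappa<\mu$, $s\le3/4$.} The inequality $\kappa<\mu$ persists on the segment from $a$ to the origin. Hence $a\in O_1$ by Lemma~\ref{threshold}.

\emph{The case $\kappa<\mu$, $s>3/4$.} Move $a$ along the segment towards $(1/2,1/2,1/2)$, with velocity given by $b_i'=1-b_i$. The point stays in $C$ and $s$ increases. Since $\sum1/b_i\ge9/(2s)$,
$$
(\ln\kappa)'=\frac{3-2s}{2s-1}+3-\sum_i\frac1{b_i}
\le(3-2s)\Bigl(\frac1{2s-1}-\frac3{2s}\Bigr)<0 .
$$
The ratios $b_2/b_1$ and $b_3/b_1$ increase. So if $(u,v)$ is a maximum point of $R$ on the initial segment $I_1$, every later segment $I_1$ contains a point $(\theta u,\theta v)$ with $0<\theta\le1$. As $R$ decreases in each variable on $(0,1)^2$, the value of $\mu$ never falls below its initial value. Thus $\kappa<\mu$ persists, and $a\in O_2$.

\emph{The case $\kappa>\mu$.} The convex set $W=\{a\in C:b_2=1/2\}$ contains $(1/6,1/4,1/3)$. On this set
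$$
\kappa=1+\frac{(2b_1-1)(1-2b_3)}{4b_1b_3}>1>\mu ,
$$
so $W\subset O_3$. The ray through $a$ meets $W$ at $a/(2b_2)$. On the segment between these two points $\kappa$ takes its minimum at an endpoint. Hence $\kappa>\mu$ on the whole segment, and $a\in O_3$.

\emph{The case $\kappa=\mu$.} Here $s\ne3/4$, for otherwise $\kappa=1/(8b_1b_2b_3)\ge1$ by the inequality of arithmetic and geometric means. So $\kappa-\mu$ changes sign at $a$ along the ray. By the previous cases $a$ lies in the closures of two different components, and therefore $a\in\Omega$.

Every component is open, and so contains a point with distinct coordinates. It remains to check that each $O_i$ is invariant under permutations. This is clear for $O_1$ and $O_2$, which meet the diagonal. For $a=(c,c,1/2-c)\in K$ formula \eqref{cubic} gives
$$
D=\frac{4c-1}{2}\,e_3\bigl((e_1+e_2)^2-4c\,e_1e_2\bigr).
$$
The last factor is positive definite, so $a\notin\Omega$ if $c\ne1/4$. Consequently the points $(1/6,1/6,1/3)$ and $(1/6,1/3,1/3)$ of the closure of $W$ belong to $O_3$. They are fixed by the transpositions $(12)$ and $(23)$ respectively, so both transpositions preserve $O_3$.
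\end{proof}

\section*{Conclusion}

Theorem~\ref{main} rests on three facts: the system is a gradient system, its singular points are common points of two conics, and they never reach the boundary of the triangle $T$. The cubic \eqref{cubic} decides which of the two possible pictures occurs, and it also separates the three components. We have used only the definition of $\Omega$. Its explicit equation of degree $12$, found in \cite{AANS} by elimination, is neither used nor rederived here. Degenerate singular points were left aside, which suggests the following question.

\begin{ques}
Can the types of the degenerate singular points for $a\in K\cap\Omega$ be read off just as briefly from the multiple root $e$ of $D$ and the rank of $M_e$?
\end{ques}

\end{document}
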